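# The Edge Singularity of the Work Done on a Quantum System by an Arbitrary Local Protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the edge singularity of the work distribution depends on the way a local perturbation is switched on. We prove that in any quantum system, integrable or not and in any dimension, the edge exponent is constant along every line of bounded protocols, except on a set of Hausdorff dimension zero where it is larger. For transverse field chains, including nonintegrable ones, the generic exponent is that of the sudden quench. For the critical Ising chain we obtain the exact power law on the lattice, at any quench strength and for every local protocol. We also exhibit exceptional protocols, so that strict protocol independence is false.

---

Experiments can now follow in real time the response of a many-body system to a local change of its Hamiltonian. Interferometry on impurities in cold Fermi gases measures the overlap between perturbed and unperturbed evolutions [1], a similar scheme gives the statistics of work in spin systems [2], and Rydberg arrays realize Ising chains with programmable fields [3]. In these settings no parameter changes instantaneously, and the Hamiltonian is rarely integrable. It is therefore important to know which features of the work distribution $P(W)$ are insensitive to both facts.

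On the theoretical side, Silva showed that a sudden local quench of the transverse field in the critical Ising chain produces an edge singularity $P(W)\propto (W-\delta E)^{\alpha-1}$ [4], a form of the orthogonality catastrophe [5]. Smacchia and Silva solved the scaling limit of the same model for a local field with arbitrary time dependence, and found that $\alpha$ depends only on the final field [6,7]. They suggested, by a renormalization group argument, that this independence extends to other systems. Related robustness has been found in gapped chains by scattering theory [8], and for an Ising boundary impurity by perturbation theory [9]. To our knowledge, all existing results rely on free fields, on weak driving, or on an effective low energy description.

In this Letter we treat the question without these assumptions. We first prove that the exponent is generically independent of the protocol in every quantum system (I). We then identify it with the exponent of the sudden quench for a large class of spin chains (II). Finally, we obtain the exact power law for the critical Ising chain on the lattice, allowing drives that are not quadratic in the fermions (III). The word "generically" cannot be removed, even when only one transverse field is driven.

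We begin with the general setting. Let $\Psi_0$ be the ground state of $H_0$, with the zero of energy chosen so that $H_0\Psi_0=0$. For an infinite lattice we use the Hilbert space generated by local operators acting on the infinite volume limit of the ground state, taken along a subsequence of sizes if necessary. A *protocol* is a Hermitian drive $V(t)$ with $\int_0^T\|V(t)\|dt<\infty$. Instantaneous kicks can be included without changing the proofs. The Hamiltonian is $H_0+V(t)$ for $0<t<T$ and $H_1$ afterwards, with $H_1-H_0$ bounded. The sudden quench is $V=0$.

If $U$ is the evolution operator up to time $T$, the work distribution $P_V$ is the spectral measure of $H_1$ in the state $U\Psi_0$ [10]. Calling $\delta E$ the bottom of the spectrum of $H_1$, we define
$$
F_V(w)={\rm Prob}(W\le \delta E+w),\qquad 
\alpha(V)=\liminf_{w\to0}\frac{\log F_V(w)}{\log w}\in[0,\infty]. \tag{1}
$$
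We call the edge *regular* if the lower limit is a limit. The characteristic function at imaginary time, $Z_V(\tau)=\langle e^{-\tau W}\rangle$, determines the same exponent, because for $0<\epsilon<1$
$$
e^{-1}F_V(1/\tau)\le e^{\tau\delta E}Z_V(\tau)\le F_V(\tau^{\epsilon-1})+e^{-\tau^{\epsilon}}. \tag{2}
$$

Consider now a line of protocols $V+\lambda V'$, with $\lambda$ real and $H_0,H_1$ fixed, and write $F_\lambda$ and $\alpha(\lambda)$ for the quantities in Eq. (1). We say that a property holds for *nearly all* $\lambda$ if it fails on a set of Hausdorff dimension zero. Such sets have zero Lebesgue measure, and a countable union of them again has dimension zero.

Let $w_k=e^{-n_k}$, with $n_k$ growing at least geometrically, and fix a real $\mu$, $\gamma>0$ and $0<\epsilon<1$. We claim that, for nearly all $\lambda$,
$$
F_\mu(w_k)\ge w_k^{\gamma}\ \text{ for large }k
\quad\Longrightarrow\quad
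F_\lambda(w_k)\ge w_k^{\gamma+3\epsilon}\ \text{ for large }k. \tag{3}
$$
The idea is that $o(\log 1/w)$ orders of perturbation theory suffice to resolve any power of $w$, and a polynomial of such low degree is very small only near its zeros. This is an estimate of the Cartan type [11]. Analyticity in a parameter is used in a similar spirit to bound Lyapunov exponents [12].

To prove Eq. (3), fix $R>|\mu|$ and drop the index $k$. We have $F_\lambda(w)=\|\psi_\lambda\|^2$, where $\psi_\lambda$ is the projection of $U\Psi_0$ on $H_1\le\delta E+w$. By the Dyson series, the coefficient of $\lambda^j$ in $\psi_\lambda$ has norm at most $\Lambda^j/j!$, where $\Lambda=\int\|V'\|dt$ does not depend on $w$. Let $p(\lambda)$ be the Taylor polynomial of $\langle\psi_\mu|\psi_\lambda\rangle/\|\psi_\mu\|$ of order $N=\lceil(\gamma+2)n/\log n\rceil$. On $[-R,R]$ the remainder is at most
$$
e^{\Lambda R}\frac{(\Lambda R)^{N+1}}{(N+1)!}\le e^{-(\gamma+2+o(1))n}. \tag{4}
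$$
Hence $|p(\mu)|\ge \frac12e^{-\gamma n/2}$ for large $n$.

Each zero $z_j$ of $p$ satisfies $|\mu-z_j|\le|\lambda-z_j|+2R$. For $q>0$, the inequality between geometric and arithmetic means then gives
$$
\left|\frac{p(\mu)}{p(\lambda)}\right|^{q/N}\le\frac1N\sum_{j=1}^N\left(1+\frac{2R}{|\lambda-z_j|}\right)^q, \tag{5}
$$
where missing zeros are placed at infinity.

Let $X_k\subset[-R,R]$ be the set where $|p(\lambda)|<e^{-\epsilon n}|p(\mu)|$, and let $X$ be the Borel set of points lying in infinitely many $X_k$. Suppose that $X$ has positive dimension. By Frostman's lemma [13] it carries a probability measure $\nu$ with $\sup_{z\in\mathbb C}\int|\lambda-z|^{-q}d\nu(\lambda)<\infty$ for some $q>0$. Integrating Eq. (5) and using Markov's inequality, we find $\nu(X_k)\le Ce^{-q\epsilon n/N}\le Cn_k^{-c}$ with $c>0$. This is summable in $k$, so $\nu(X)=0$, a contradiction. Thus $X$ has dimension zero.

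Outside $X$, Eq. (4) gives $\|\psi_\lambda\|\ge\frac14e^{-(\gamma/2+\epsilon)n}$ for large $k$. Letting $R\to\infty$ proves Eq. (3).

Let $\alpha_{\min}=\inf_\lambda\alpha(\lambda)$, which we may assume finite. For each $\gamma>\alpha_{\min}$ there are a point $\mu$ and a sequence $w_k$ satisfying the hypothesis of Eq. (3). Therefore $\alpha(\lambda)\le\gamma+3\epsilon$ for nearly all $\lambda$. If $\alpha(\mu)=\alpha_{\min}$ and the edge at $\mu$ is regular, we may take $n_k=(1+\epsilon)^k$. Since $F_\lambda$ is monotone, the corresponding upper limit in Eq. (1) is then at most $(1+\epsilon)(\gamma+3\epsilon)$. Sending $\gamma\to\alpha_{\min}$ and $\epsilon\to0$ along sequences, we obtain our first result.

**(I)** *In any quantum system and along any line of protocols, $\alpha(\lambda)=\alpha_{\min}$ for nearly all $\lambda$, and the exponent is larger at the remaining points. If one protocol with exponent $\alpha_{\min}$ has a regular edge, nearly all do.*

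It follows that every closed linear space of protocols has a single generic exponent. Let $\alpha_*$ be the infimum of $\alpha$ over the space, and assume that it is finite. Consider the set of $V$ such that $F_V(w)>w^{\alpha_*+1/j}$ for some $w<1/j$. It is open in the norm $\int\|V\|dt$. It is also dense, by (I) applied to lines through a protocol with $\alpha<\alpha_*+1/j$. By Baire's theorem the intersection over $j$ is a dense $G_\delta$ set, and on it $\alpha=\alpha_*$.

So far the sudden quench could itself be exceptional. We now exclude this for the chains
$$
H=D-\frac12\sum_j g_j\sigma^z_j, \tag{6}
$$
where $D$ is a sum over $j$ of uniformly bounded real functions of $\sigma^x_j,\dots,\sigma^x_{j+r}$. Longitudinal fields, frustration and disorder are all allowed. In $H_0$ the fields $g_j$ lie between two positive constants. The Hamiltonian $H_1$ has the same form, with $g_j\ge0$, and differs from $H_0$ on finitely many sites. A *local* protocol is any $V(t)$ supported on a fixed finite set of sites. It need not have the form (6).

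Take a finite chain and the basis $|s\rangle$ in which the $\sigma^x_j$ are diagonal. Let $s^j$ be the configuration $s$ with spin $j$ flipped. In this basis $e^{-\tau H_1}$ has nonnegative entries, and $\Psi_0(s)>0$ by the Perron–Frobenius theorem. Absorbing the ground state energy in $D$, the eigenvalue equation reads
$$
2D(s)=\sum_jg_j\,\Psi_0(s^j)/\Psi_0(s). \tag{7}
$$
Fix $i$ and choose $s$ maximizing $\rho=\Psi_0(s^i)/\Psi_0(s)$, so that $\rho\ge1$. For $j\ne i$, maximality implies $\Psi_0(s^{ij})/\Psi_0(s^i)\le\Psi_0(s^j)/\Psi_0(s)$. Subtracting Eq. (7) at $s^i$ from Eq. (7) at $s$ gives $g_i(\rho-1/\rho)\le2[D(s)-D(s^i)]$. Hence a spin flip changes $\Psi_0$ by at most a factor $K\geq1$, independent of the site and of the size.

Expand an operator in Pauli strings, $B=\sum_Sb_SS$, and set $\|B\|_K=\sum_S|b_S|K^{|S|}$, where $|S|$ is the number of nontrivial factors. This norm is submultiplicative and dominates the operator norm. We call $\mathcal A$ the Banach algebra obtained by completing the local operators in it. We have just shown that $|(B\Psi_0)(s)|\le\|B\|_K\Psi_0(s)$. Since $e^{-\tau H_1}$ has nonnegative entries,
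$$
M_\tau(B',B)\equiv\frac{\langle B'\Psi_0|e^{-\tau H_1}|B\Psi_0\rangle}{Z_0(\tau)}
\quad\text{obeys}\quad |M_\tau(B',B)|\le\|B'\|_K\|B\|_K. \tag{8}
$$
This bound passes to the infinite chain and to all of $\mathcal A$. Since the vectors $B\Psi_0$ are dense, it also shows that the support of the sudden distribution $P_0$ starts at $\delta E$.

Time evolution preserves $\mathcal A$, as we show by an estimate of the kind introduced by Araki [14]. Write $H_0$ as a sum of terms, one on each interval $[j,j+r]$, with $\|\cdot\|_K\le J$. Let $B$ be supported on an interval of $l$ sites. In a nested commutator, each new term either lies inside the current interval or is one of at most $2r$ terms that extend it, by at most $r$ sites. At order $n$ there are thus at most $\binom nk(2r)^k(l+kr)^{n-k}$ contributions with $k$ extensions. Summing over $n$ and $k$, for every complex $z$ and $\zeta=2J|z|$,
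$$
\|e^{zH_0}Be^{-zH_0}\|_K\le\|B\|_K\exp\left(l\zeta+2r\zeta e^{r\zeta}\right). \tag{9}
$$
For a local protocol we therefore have $U\Psi_0=O_V\Psi_0$, where
$$
O_V=\mathcal T\exp\left[-i\int_0^T\!dt\,e^{-i(T-t)H_0}V(t)e^{i(T-t)H_0}\right]\in\mathcal A. \tag{10}
$$
Since $Z_V=M_\tau(O_V,O_V)Z_0$, Eqs. (2) and (8) together with (I) give the second result.

**(II)** *For the chains (6) and every local protocol, $Z_V(\tau)\le\|O_V\|_K^2Z_0(\tau)$ for all $\tau\geq0$. Hence $\alpha(V)\ge\alpha(0)$, and $\alpha(\lambda V)=\alpha(0)$ for nearly all $\lambda$.*

This includes the switching on of a local longitudinal field in the critical Ising chain, a relevant perturbation of the kind discussed in Ref. [6], which is not a free fermion problem.

More can be said for the model of Ref. [4], the critical chain
$$
H(h)=-\frac12\sum_j\sigma^x_j\sigma^x_{j+1}-\frac12\sum_{j\ne0}\sigma^z_j-\frac h2\sigma^z_0. \tag{11}
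$$
Up to a common constant we take $H_0=H(h_0)$ and $H_1=H(h_1)$, with $v=h_1-h_0\neq0$. We first solve the sudden quench for $h_0>0$ and $h_0h_1>-1$, because negative $h_1$ will be needed later. This step adapts the Wiener–Hopf treatment of the X-ray problem [15,16] and the localization method for symbols with jumps [17].

On the sites $|j|\le L$, introduce Majorana fermions with $\sigma^z_j=i\eta_{2j}\eta_{2j+1}$ and $\sigma^x_j\sigma^x_{j+1}=i\eta_{2j+1}\eta_{2j+2}$. We fold the chain about the origin by setting $c_n=(-i)^n[\eta_n+i(-1)^{n-1}\eta_{1-n}]/2$ for $n\ge1$. This is a lattice analogue of the transformation used in Ref. [4], and it gives
$$
H(h)=\sum_{n\ge1}(c_n^\dagger c_{n+1}+c^\dagger_{n+1}c_n)+h\left(c_1^\dagger c_1-\tfrac12\right). \tag{12}
$$

For a function $b(\omega)$ write $\hat b(t)=\int\frac{d\omega}{2\pi}e^{-i\omega t}b(\omega)$, and let $\mathsf W_\tau(b)$ be the operator on $L^2(0,\tau)$ with kernel $\hat b(t-t')$. By Wick's theorem, the expansion of $Z_0$ in $v$ is a Fredholm series. Its diagonal terms exponentiate, leaving the regularized determinant $\det_2(1+X)=\det[(1+X)e^{-X}]$:
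$$
Z_0(\tau)=e^{\tau v(1/2-\langle c_1^\dagger c_1\rangle)}\,{\det}_2\mathsf W_\tau(\phi),\qquad\phi(\omega)=\Phi(i\omega). \tag{13}
$$
Here $\Phi(z)=1+v[(\mathsf h-z)^{-1}]_{11}$, and $\mathsf h$ is the single particle matrix of $H_0$. The kernel of $\mathsf W_\tau(\phi)-1$ is bounded by $|v|$ and converges pointwise as $L\to\infty$. Equation (13) therefore holds for the infinite chain, where
$$
\Phi(z)=\frac{1-h_1x}{1-h_0x},\qquad z=x+\frac1x,\quad|x|<1. \tag{14}
$$
For $z=i\omega$ the variable $x$ is imaginary, so ${\rm Re}\,\phi=(1+h_0h_1|x|^2)/(1+h_0^2|x|^2)$ is bounded below by a positive constant.

In the upper half plane ${\rm Im}\,\Phi$ has the sign of $v$. Hence $\log\Phi(z)=\int dE\,\xi(E)/(E-z)$, where $\xi(E)=\pi^{-1}\arg\Phi(E+i0)$ is bounded, has compact support, and has integral $v$. It is smooth near $E=0$, where $x=-i$ and
$$
\xi(0)=\beta\equiv\frac{\arctan h_1-\arctan h_0}{\pi},\qquad|\beta|<\frac12. \tag{15}
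$$
For $t>0$, the Fourier transform of $\ell=\log\phi$ is
$$
\hat\ell(\pm t)=\pm\int_0^\infty dE\,\xi(\pm E)e^{-Et}. \tag{16}
$$

Replacing $\xi$ by the function $\xi_0$ equal to $\beta$ on $[-a,a]$ and zero elsewhere gives the pure jump symbol $\phi_0(\omega)=\exp[2i\beta\arctan(a/\omega)]$. For this symbol and $|\beta|<1/2$, the theorem of Basor and Widom [18], written out explicitly in Ref. [16], states that as $\tau\to\infty$
$$
{\det}_2\mathsf W_\tau(\phi_0)\sim e^{\tau\kappa(\phi_0)}\,(a\tau/2)^{-\beta^2}\,G(1+\beta)G(1-\beta). \tag{17}
$$
Here $G$ is the Barnes function and $\kappa(b)=\int\frac{d\omega}{2\pi}(\log b-b+1)$.

To pass from $\phi_0$ to $\phi$, choose $a=v/2\beta$. Then $\xi-\xi_0$ has zero integral, so $f=\log(\phi/\phi_0)$ is $O(\omega^{-2})$ at infinity and is integrable. Set $\phi_u=\phi_0e^{uf}=e^{\ell_u}$ for $0\le u\le1$. All the $\ell_u$ take values in one compact rectangle inside the strip $|{\rm Im}\,\ell|<\pi/2$, so ${\rm Re}\,\phi_u\ge c>0$. Consequently the operators $\mathsf W_\tau(\phi_u)^{-1}$, extended by zero outside $(0,\tau)$, have norm at most $1/c$ and converge strongly to $\mathsf W_\infty(\phi_u)^{-1}$.

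Let $\mathsf H(b)$ have kernel $\hat b(t+t')$ on $L^2(0,\infty)$, and let $\tilde b(\omega)=b(-\omega)$. The derivative of $\mathsf W_\tau(\phi_u)$ is $\mathsf W_\tau(\phi_uf)$, whose kernel is a convolution over the real line. Splitting that integral at $0$ and at $\tau$ yields
$$
\partial_u\log{\det}_2\mathsf W_\tau(\phi_u)=\tau\,\partial_u\kappa(\phi_u)+I_\tau(\phi_u,f)+I_\tau(\tilde\phi_u,\tilde f), \tag{18}
$$
where $I_\tau(b,f)={\rm Tr}[\mathsf W_\tau(b)^{-1}\mathsf H(b)\mathsf H(\tilde f)]$.

By Eq. (16), $\mathsf H(\tilde f)=-\int_0^\infty dE\,(\xi-\xi_0)(-E)\,|E\rangle\langle E|$, where $|E\rangle$ is the function $e^{-Et}$. This operator is trace class, because $\langle E|E\rangle=1/2E$ and $\xi-\xi_0=O(E)$. The same holds for $\mathsf H(f)$. Both traces in Eq. (18) are thus uniformly bounded and converge to their values at $\tau=\infty$.

To evaluate them, suppose first that $\hat\ell_u$ is integrable. Factorize $\phi_u=\phi_-\phi_+$, with $\log\phi_+(\omega)=\int_0^\infty dt\,\hat\ell_u(t)e^{i\omega t}$. Then $\mathsf W_\infty(\phi_u)^{-1}=\mathsf W_\infty(\phi_+^{-1})\mathsf W_\infty(\phi_-^{-1})$ and $\mathsf W_\infty(\phi_-^{-1})\mathsf H(\phi_u)=\mathsf H(\phi_+)$. Moreover $\langle E|$ is a left eigenvector of $\mathsf W_\infty(\phi_+^{-1})$, with eigenvalue $1/\phi_+(iE)$. Hence
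$$
\langle E|\mathsf W_\infty(\phi_u)^{-1}\mathsf H(\phi_u)|E\rangle=-\partial_E\log\phi_+(iE)=\int_0^\infty dt\,t\,\hat\ell_u(t)e^{-Et}. \tag{19}
$$
The general case follows by multiplying $\hat\ell_u$ by $e^{-\epsilon|t|}$. This averages $\ell_u$ with a Poisson kernel and keeps it in the same rectangle, so the operators in Eq. (19) converge strongly as $\epsilon\to0$.

Integrating over $E$ gives $I_\infty(\phi_u,f)=\int_0^\infty dt\,t\,\hat\ell_u(t)\hat f(-t)$. The two traces in Eq. (18) therefore add up, in the limit, to $\int_0^\infty dt\,t\,\partial_u[\hat\ell_u(t)\hat\ell_u(-t)]$.

We now integrate over $u$ and insert Eq. (17). The principal value of $\int\frac{d\omega}{2\pi}(\phi-1)$ is $v(1/2-\langle c_1^\dagger c_1\rangle)$, which cancels the prefactor in Eq. (13). The scale $a$ drops out because $\int_0^\infty[1-e^{-t}-(1-e^{-at})^2]dt/t=\log(2/a)$. We obtain
$$
Z_0(\tau)\sim A\,e^{-\tau\delta E}\,\tau^{-\beta^2},\qquad\delta E=-\int\frac{d\omega}{2\pi}\log|\phi(\omega)|, \tag{20}
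$$
with
$$
A=G(1+\beta)G(1-\beta)\exp\int_0^\infty dt\left[t\,\hat\ell(t)\hat\ell(-t)+\beta^2\,\frac{1-e^{-t}}{t}\right]. \tag{21}
$$
For $h_1\ge0$ this $\delta E$ is the bottom of the spectrum, by the remark after Eq. (8). The same holds for $h_1<0$, since $|\phi|$ is even in $h_1$ and $\sigma_0^xH(h)\sigma_0^x=H(-h)$.

We return to general local protocols, now with $h_0,h_1>0$. We will show that there is a bounded linear functional $m$ on $\mathcal A$, with $m(1)=1$, such that
$$
\lim_{\tau\to\infty}M_\tau(B',B)=m(B')^*\,m(B). \tag{22}
$$
By Eq. (8) it is enough to check this on a set whose span is dense. We use the ordered products $\sigma^x_{j_1}(t_1)\cdots\sigma^x_{j_n}(t_n)$, where $0\le t_1\le\dots\le t_n$ and $\sigma^x_j(t)=e^{-tH_0}\sigma^x_je^{tH_0}$.

To see that their span is dense, note that every Pauli string is, up to a phase, a product of $\sigma^x$ operators followed by a product of $\sigma^y$ operators. By Eq. (9), $\sigma^x_j(t)$ is analytic in $\mathcal A$, and its derivative at $t=0$ is $ig_j\sigma^y_j$. Replace the $k$-th factor $\sigma^y_j$ by $[\sigma^x_j(k\Delta)-\sigma^x_j((k-1)\Delta)]/(ig_j\Delta)$. The result is a combination of ordered products that converges to the string as $\Delta\to0$.

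For ordered products, the Trotter formula gives $M_\tau(B',B)=\langle s_{Y'}s_Y\rangle_\tau$. The average refers to a ferromagnetic Ising model in space and imaginary time, in which the transverse field at site $0$ equals $h_1$ during $(0,\tau)$ and $h_0$ otherwise. The symbol $s_Y$ is the product of the spins at the points $(j_k,-t_k)$, and $s_{Y'}$ is the product at the points $(j'_k,\tau+t'_k)$. By the Griffiths inequalities [19], products of spins have nonnegative averages and covariances, and their averages increase when a transverse field is lowered. Thus $\langle s_Y\rangle_\tau$ is monotone in $\tau$, and we define $m(B)$ as its limit. By reflection in time, $\langle s_{Y'}\rangle_\tau\to m(B')$.

It remains to show that the covariance vanishes. The functions $\sum_{y\in Y}s_y\pm s_Y$ are increasing in every spin, and increasing functions are positively correlated by the FKG inequality [20]. Since $\langle s_y\rangle_\tau=0$, it follows as in Ref. [21] that
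$$
|\langle s_{Y'}s_Y\rangle_\tau-\langle s_{Y'}\rangle_\tau\langle s_Y\rangle_\tau|\le\sum_{y\in Y,\,y'\in Y'}\langle s_ys_{y'}\rangle_\tau. \tag{23}
$$
Fix $0<h<\min(h_0,h_1,1)$. Each term on the right is at most a correlation $\langle s_i(0)s_j(t)\rangle_h$, with $t\ge\tau$, in the ground state of $H(h)$. By the Griffiths inequalities,
$$
\langle s_0(0)s_i(0)\rangle_h\,\langle s_i(0)s_j(t)\rangle_h\,\langle s_j(t)s_0(t)\rangle_h\le\langle s_0(0)s_0(t)\rangle_h .
$$
The equal time factors are strictly positive, as they are at least their values in a finite chain. The right side is $Z_0(t)$ for the quench $h\to-h$. For that quench $\delta E=0$ and $\beta\ne0$, so it tends to zero by Eq. (20). This proves Eq. (22).

We conclude that $Z_V/Z_0\to|m(O_V)|^2$. By Eqs. (9) and (10), $O_{\lambda V}$ is an entire function of $\lambda$. For a protocol of fixed shape, $V(t)=\bar V(t/T)$, it is also entire in $T$. In both cases it equals $1$ at the origin, so the zeros of $m(O_V)$ are isolated. Finally, Karamata's theorem [22] states that $\tau^\alpha\int e^{-\tau w}dF(w)\to C\geq0$ as $\tau\to\infty$ implies $w^{-\alpha}F(w)\to C/\Gamma(1+\alpha)$ as $w\to0$. This gives the third result.

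**(III)** *For the critical chain (11), any distinct $h_0,h_1>0$, and every local protocol,*
$$
F_V(w)=\frac{A\,|m(O_V)|^2+o(1)}{\Gamma(1+\beta^2)}\;w^{\beta^2}\qquad(w\to0), \tag{24}
$$
*with $\beta$ and $A$ given by Eqs. (15) and (21). The protocol enters the leading term only through $m(O_V)$. This factor equals $1$ for the sudden quench, and it vanishes at most on a discrete set of strengths $\lambda$, or of durations $T$ at fixed shape.*

The exponent agrees with the expectation from the conformal theory of the Ising defect line [23]. For $h_0=1$ and $h_1=1+\delta g$ we have $\beta=\pi^{-1}\arctan[\delta g/(2+\delta g)]$. At small $\delta g$ this reproduces the exponent $(\delta g/2\pi)^2$ of Ref. [4], while $\beta^2<1/16$ for every positive final field.

As a check on the amplitude, evaluate Eq. (21) at the boundary point $h_0=1$, $h_1=-1$. There $Z_0$ is the autocorrelation function of $\sigma^x_0$ in the clean chain, and $\xi=-1/2$ on $[-2,2]$. The integral vanishes, and Eq. (20) becomes $G(\frac12)G(\frac32)\tau^{-1/4}$, the known asymptotics [24].

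We close by showing that exceptional protocols exist. Apply a kick $e^{i\theta\sigma^z_0}$ of the transverse field just before the quench. Since $H_1\Psi_0=-\frac v2\sigma^z_0\Psi_0$, the kicked state is $[\cos\theta-(2i/v)\sin\theta\,H_1]\Psi_0$, and exactly
$$
P_\theta(W)=\left[\cos^2\theta+\frac{4W^2}{v^2}\sin^2\theta\right]P_0(W). \tag{25}
$$
For a reversal of the field, $h_1=-h_0$ with $0<h_0<1$, the threshold is $\delta E=0$. The exponent is then $\beta^2$ unless $\cos\theta=0$, where it jumps to $\beta^2+2$. By Ref. [24] the same happens starting from the clean chain, where the jump is from $1/4$ to $9/4$. These protocols drive only one transverse field and have the same end points. The unrestricted independence found in the scaling limit [6] therefore fails on the lattice.

A longitudinal kick $e^{i\theta\sigma^x_0}$ gives instead, by spin flip symmetry, a mixture of two sudden quenches:
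$$
P_\theta=\cos^2\theta\;P_{h_0\to h_1}+\sin^2\theta\;P_{h_0\to-h_1}. \tag{26}
$$
Take $0<h_0|h_1|<1$. If $h_1>0$, the factor $m(O_V)$ in Eq. (24) vanishes at $\cos\theta=0$, and there the exponent rises to $(\arctan h_0+\arctan h_1)^2/\pi^2$. If $h_1<0$, an arbitrarily weak kick lowers the exponent. The sudden quench is then itself exceptional, so the condition $g_j\ge0$ in (II) cannot be dropped.

In conclusion, the edge exponent of the work distribution is generically independent of the protocol in every quantum system with a bounded drive, and fine tuning can only raise it. In transverse field chains the generic value is that of the sudden quench, and in the critical Ising chain the edge is given by Eq. (24) for every local protocol. An experiment with a finite switching time thus generically probes the same exponent as the ideal quench in these chains. Our statements concern the integrated distribution at fixed protocol. They do not give the pointwise density, or the width of the window in which the power law holds. We have also not computed the exponent for nonintegrable final Hamiltonians, such as the value $c/8$ expected for relevant defects at central charge $c$ [6], although (II) reduces that problem to the sudden quench.

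---

[1] M. Cetina *et al.*, Science **354**, 96 (2016).

[2] T. B. Batalhão *et al.*, Phys. Rev. Lett. **113**, 140601 (2014).

[3] H. Bernien *et al.*, Nature **551**, 579 (2017).

[4] A. Silva, Phys. Rev. Lett. **101**, 120603 (2008); arXiv:0806.4301.

[5] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

[6] P. Smacchia and A. Silva, Phys. Rev. Lett. **109**, 037202 (2012); arXiv:1203.1815.

[7] P. Smacchia and A. Silva, Phys. Rev. E **88**, 042109 (2013); arXiv:1305.2822.

[8] T. Palmai, arXiv:1506.08200.

[9] M. F. Cavalcante, arXiv:2601.18614.

[10] P. Talkner, E. Lutz, and P. Hänggi, Phys. Rev. E **75**, 050102(R) (2007).

[11] B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996), Lecture 11.

[12] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[13] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Chap. 8.

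[14] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[15] V. Janiš, arXiv:cond-mat/9606071.

[16] E. L. Basor and Y. Chen, arXiv:math-ph/0302032.

[17] E. Basor and H. Widom, J. Funct. Anal. **50**, 387 (1983); A. Böttcher, B. Silbermann, and H. Widom, Arch. Math. **63**, 60 (1994).

[18] E. L. Basor and H. Widom, arXiv:math/0205198.

[19] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).

[20] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[21] J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972).

[22] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.5.

[23] M. Oshikawa and I. Affleck, Nucl. Phys. B **495**, 533 (1997); I. Affleck and A. W. W. Ludwig, J. Phys. A **27**, 5375 (1994).

[24] B. M. McCoy, J. H. H. Perk, and R. E. Shrock, Nucl. Phys. B **220**, 35 (1983).
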